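# The middle Maxwell component on Kerr, one sphere at a time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benomio and Teixeira da Costa deduced boundedness and decay for the Maxwell equations on sub-extremal Kerr from estimates for the Teukolsky equations. They also obtained a conditional result up to extremality. We give a shorter deduction. On every coordinate sphere, Gauss's law and the Poincaré inequality bound the middle component, minus its Coulomb value, by the two extreme components on that same sphere. The constant is uniform in $|a|\le M$. Their theorems follow by integrating in $r$. In the sub-extremal case, the energy decay rate improves from $\tau^{-1+\eta}$ to $\tau^{-2+\eta}$ under weaker assumptions on the data.

## 1. Results

### 1.1 Setting

Fix $M>0$ and $|a|\le M$. Use ingoing Kerr coordinates $(v,r,\theta,\varphi)$ on $r\ge r_+=M+\sqrt{M^2-a^2}$, and put
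$$\Delta=r^2-2Mr+a^2,\quad z=r+ia\cos\theta,\quad \Sigma=|z|^2,\quad h=\Delta/\Sigma,\quad s=a\sin\theta,\quad T=\partial_v .$$
The principal null frame, with $g(e_3,e_4)=-2$, is
$$e_3=-\partial_r,\quad \Sigma e_4=2(r^2+a^2)T+2a\partial_\varphi+\Delta\partial_r,\quad \sqrt\Sigma\,e_1=\partial_\theta,\quad \sqrt\Sigma\,e_2=sT+\csc\theta\,\partial_\varphi .$$
Tensors on the span of $e_1,e_2$ are called *horizontal*. We write $\nabla_3,\nabla_4,\nabla$ for their projected covariant derivatives along $e_3$, $e_4$ and the horizontal directions.

Let $F$ be a smooth real solution of $dF=d{\star F}=0$. Its components are
$$\alpha=F(\cdot,e_4),\qquad \underline\alpha=F(\cdot,e_3),\qquad \rho=\tfrac12F(e_3,e_4),\qquad \sigma=F(e_1,e_2),$$
where $\alpha,\underline\alpha$ are horizontal one-forms. Set
$$A=r^2\alpha,\qquad B=r\underline\alpha,\qquad \Upsilon=z^2(\rho+i\sigma).$$
In the notation of [BT], $\Upsilon=\widehat\rho+i\widehat\sigma$.

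A *sphere* $S$ is a level set of $(v,r)$, with $d\Omega=\sin\theta\,d\theta\wedge d\varphi$. The hyperboloidal slices $\Sigma_\tau$ of [BT] are unions of spheres. Let $S_0=\Sigma_0\cap\{r=r_+\}$.

### 1.2 The energies of [BT]

There are two cases:

* *non-degenerate*, written $\overline{\mathbb E}$, with $\mu=\nu=1$;
* *degenerate*, written $\mathbb E$, with $\mu=1-M/r$ and $\nu=\sqrt\Delta/r$.

In both, $h\le\nu\le\mu\le1$. Let $Y=\mu\nabla_3$, and let $D^I=Y^i\nabla_4^j\nabla^k$ for $I=(i,j,k)$. Write $\|\psi_1,\dots,\psi_n\|^2=\sum_l\int_{\Sigma_\tau}|\psi_l|^2\,dr\,d\Omega$.

In both cases, the order $J$ energy of a scalar $u$ is
$$\|r^{-1}u\|^2+\sum_{|I|\le J}\|\nu r^{-1}\nabla_3D^Iu,\ \nabla_4D^Iu,\ \nabla D^Iu\|^2 .$$
With $\varrho=r^{p/2}$, the order 1 energy of $A$ is, again in both cases,
$$\|\varrho\nabla^2A,\ \varrho\nabla\nabla_4A,\ \varrho\nabla_4^2A,\ \varrho r\nabla_4\nabla_3A,\ \nu\nabla_3^2A,\ r\nabla\nabla_3A\|^2+\|\nabla_3A,\ \varrho\nabla_4A,\ \nabla A,\ r^{-1}A\|^2 .$$
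For $B$,
$$\begin{aligned}
\overline{\mathbb E}{}^1_p[B]={}&\|\varrho\nabla^2B,\ r^{-1/2}\nabla\nabla_3B,\ r^{-1}\nabla_3^2B,\ \varrho r^2\nabla_4^2B,\ \nabla_3\nabla_4B,\ r^2\nabla\nabla_4B\|^2\\
&+\|r^{-1}\nabla_3B,\ r\nabla_4B,\ \nabla B,\ r^{-1}B\|^2,\\
\mathbb E^1[B]={}&\|\nu\nabla^2B,\ \nu\mu\nabla_3\nabla B,\ \nu\mu^2r^{-1}\nabla_3^2B,\ \nabla_4WB,\ \nu r^{-1}\nabla_3WB,\ \nabla WB\|^2\\
&+\|\nu\mu r^{-1}\nabla_3B,\ r^{-1}WB,\ \mu\nabla B,\ \mu r^{-1}B\|^2 .
\end{aligned}$$
Here $WB=\frac12r\Sigma(\nabla_4+\chi+\omega)(r^{-1}B)$, with $\chi,\omega$ as in §2. This is the quantity denoted $\underline{\mathfrak T}(r\underline\alpha)$ in [BT], normalised by its relation to the transformed Teukolsky variable in their §4.1.1.

The order $J$ energy of $A$ or $B$ is the sum of the order 1 energies of $D^IA$ or $D^IB$ over $|I|\le J-1$. An omitted $p$ means $p=0$. We write $\mathbb E^J[A,B]=\mathbb E^J[A]+\mathbb E^J[B]$, and likewise for $\overline{\mathbb E}$.

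### 1.3 Previous results

Boundedness and decay were proved for $a=0$ by Blue [Bl] and Pasqualotto [P], and for $|a|\ll M$ by Andersson and Blue [AB]. Ma [Ma] obtained faster decay for more regular data, assuming energy and Morawetz estimates for the Teukolsky equations.

In the full sub-extremal range, Shlapentokh-Rothman and Teixeira da Costa analysed the Teukolsky equations satisfied by $\alpha$ and $\underline\alpha$. We quote their result [ST1; ST2, Theorems 5.1 and 9.3, Corollary 5.2] in the tensorial form in which [BT, §7.1] quotes it.

**Theorem T.** *Let $|a|\le a_0<M$, $J\ge1$ and $\eta\in(0,1)$. For $\psi\in\{A,B\}$ and $\tau\ge0$,*
$$\overline{\mathbb E}{}^J[\psi](\tau)\le C\,\overline{\mathbb E}{}^J[\psi](0),\qquad \overline{\mathbb E}{}^J[\psi](\tau)\le C(1+\tau)^{-2+\eta}\,\overline{\mathbb E}{}^{J+2}_{2-\eta}[\psi](0),$$
*where $C=C(a_0,M,J,\eta)$.*

This theorem says nothing about $\Upsilon$. It is an external input in [BT], and it is the only result on Maxwell or Teukolsky fields that we assume.

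The main theorem of Benomio and Teixeira da Costa [BT, Theorems 1.1 and 5.1] adds two estimates to Theorem T. For a constant $q$ determined by the data,
$$\overline{\mathbb E}{}^J[\Upsilon](\tau)\lesssim\|\Upsilon\|^2_{L^2(S_0)}+\overline{\mathbb E}{}^3_{2-\eta}[A](0)+\overline{\mathbb E}{}^J[A,B](0)\qquad(J\ge3),\tag{1.1}$$
$$\overline{\mathbb E}{}^J[\Upsilon-q](\tau)\lesssim(1+\tau)^{-1+\eta}\,\overline{\mathbb E}{}^{J+3}_{2-\eta}[A,B](0)\qquad(J\ge1).\tag{1.2}$$
Their second theorem [BT, Theorems 1.2 and 5.9] is a degenerate version for $|a|\le M$. It is conditional on their Conjecture 5.6, which concerns $A$ and $B$ on a fixed azimuthal mode.

### 1.4 What is new

Let $q=\frac{i}{4\pi}\int_{S_0}(F+i{\star F})$ be the complex charge, and put $u=\Upsilon-q$. Define three families of operators:
$$\mathcal P_+=\{\nabla_3,\nabla_4,\nabla,r^{-1}\},\quad \mathcal P_0=\{r^{-1}Y,\nabla_4,\nabla,r^{-1}\},\quad \mathcal P_-=\{\mu r^{-1}Y,\,r\nabla_4,\,\mu\nabla,\,\mu r^{-1}\}.$$
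Write $|\mathcal P\psi|^2=\sum_{P\in\mathcal P}|P\psi|^2$, and set
$$N_J=\sum_{|I|\le J}\Big(|\mathcal P_+D^IA|^2+r^2|\nabla_4D^IB|^2+\mu^2|\nabla D^IB|^2+\mu^2r^{-2}|D^IB|^2\Big).$$

**Theorem 1.** *Let $|a|\le M$ and $J\ge0$. For either choice of $\mu$, and on every sphere $S$,*
$$\sum_{|I|\le J}\int_S|\mathcal P_0D^Iu|^2\,d\Omega\le C(M,J)\int_SN_J\,d\Omega .$$

**Theorem 2.** *The following hold on every slice $\Sigma_\tau$.*

*(a) If $|a|\le a_0<M$ and $J\ge1$, then $\overline{\mathbb E}{}^J[u]\le C(a_0,M,J)\,\overline{\mathbb E}{}^J[A,B]$.*

*(b) If $|a|\le M$ and $J\ge0$, then $\mathbb E^J[u]\le C(M,J)\,\mathbb E^{J+1}[A,B]$. For $J\ge1$, one may replace $J+1$ by $J$ after multiplying the left integrand by $\nu^2/\mu^2=\Delta/(r-M)^2$.*

**Corollary 3.** *Let $|a|\le a_0<M$, $J\ge1$ and $\eta\in(0,1)$. For all $\tau\ge0$,*
$$\overline{\mathbb E}{}^J[\Upsilon](\tau)\lesssim\|\Upsilon\|^2_{L^2(S_0)}+\overline{\mathbb E}{}^J[A,B](0),\qquad \overline{\mathbb E}{}^J[\Upsilon-q](\tau)\lesssim(1+\tau)^{-2+\eta}\,\overline{\mathbb E}{}^{J+2}_{2-\eta}[A,B](0).$$
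*The constants depend only on $a_0,M,J,\eta$. The charge $q$ is determined by $\Upsilon$ and $\alpha$ on $S_0$.*

This contains (1.1) and (1.2). Boundedness now holds from $J=1$ and needs no $r^{2-\eta}$-weighted norm of the data. Decay gains a power of $\tau$ and uses one derivative fewer.

**Corollary 4.** *Let $|a|\le M$ and $J\ge0$. Suppose that for all $\tau\ge0$,*
$$\mathbb E^{J+1}[A,B](\tau)\le\mathbb D_{\rm bdd},\qquad \mathbb E^{J+1}[A,B](\tau)\le(1+\tau)^{-\gamma}\,\mathbb D_{\rm dec}.$$
*Then, with constants depending only on $M$ and $J$,*
$$\mathbb E^J[\Upsilon](\tau)\lesssim\|\Upsilon\|^2_{L^2(S_0)}+\mathbb D_{\rm bdd},\qquad \mathbb E^J[\Upsilon-q](\tau)\lesssim(1+\tau)^{-\gamma}\,\mathbb D_{\rm dec}.$$
*The conclusions also hold at order $J+1$ if $|a|=M$. For every $|a|\le M$ they hold at order $J+1$ in $r\ge r_++\epsilon$, with constants depending also on $\epsilon$.*

With $\gamma=1-\eta$, the hypothesis is the first two parts of [BT, Conjecture 5.6]. The third part, decay along the horizon, is not needed.

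For $|a|<M$, our conclusion up to the horizon is one order below the hypothesis. This suffices for [BT, Theorem 5.9], which asserts the bounds at some order $J_1\ge1$, with data norms of some orders $J_2,J_3\ge J_1$. For this we take the conjecture at order at least two, as their proof also does (see their Theorem 6.2). We do not prove the conjecture.

**Comparison of the proofs.** The main work in [BT] is the estimate for $u$ itself. They project the equations onto horizon spheres and integrate dyadically along the horizon to $\tau=\infty$. They then transport the spherical mean outwards and treat large $r$ separately. At extremality this radial transport requires more control of $\underline\alpha$ than is available. They repair it using the Teukolsky equation and the inverse of a non-self-adjoint angular operator.

Sections 2 and 3 replace all of these steps and also derive the equations. The idea of using zero charge to control a spherical mean appears in [AB, Lemma 3.6] for $|a|\ll M$; see also [Ma] and [GMFA]. We observe that it needs no smallness of $a$, and that $\underline\alpha$ enters the charge multiplied by $\Delta$.

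Sections 4 and 5 and the appendix check the weights in the derivative estimates. The corresponding step in [BT] is Proposition 6.10, which is stated there without a written proof.

## 2. Two identities

### The frame

Let $\vartheta=dv-a\sin^2\theta\,d\varphi$. The dual coframe is
$$e^4=\tfrac12\vartheta,\qquad e^3=he^4-dr,\qquad e^1=\sqrt\Sigma\,d\theta,\qquad e^2=\Sigma^{-1/2}\sin\theta\,(\Sigma\,d\varphi-a\vartheta).$$
The fields $\sqrt\Sigma e_1$ and $\sqrt\Sigma e_2$ commute with $e_3$ and $\Sigma e_4$. Koszul's formula gives the horizontal connection form $\varpi(X)=g(\nabla_Xe_1,e_2)$:
$$\varpi(e_3)=\frac{a\cos\theta}{\Sigma},\quad \varpi(e_4)=h\varpi(e_3),\quad \varpi(e_1)=0,\quad \varpi(\sqrt\Sigma e_2)=\cot\theta+\frac{a^2\sin\theta\cos\theta}{\Sigma}.\tag{2.1}$$
For horizontal $X$, the brackets are
$$\begin{gathered}[e_3,X]=\nabla_3X-\underline\chi X,\qquad [e_4,X]=\nabla_4X-\chi X+(X\log\Sigma)\,e_4,\\ [e_3,e_4]=\omega e_3+4rs\,\Sigma^{-3/2}e_2 .\end{gathered}\tag{2.2}$$
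Here
$$\omega=\partial_rh,\qquad \underline\chi=\Sigma^{-1}(-r+a\cos\theta\,\mathsf j),\qquad \chi=h\Sigma^{-1}(r+a\cos\theta\,\mathsf j),$$
where $\mathsf je_1=e_2$ and $\mathsf je_2=-e_1$. These endomorphisms act on one-forms by composition.

### The Coulomb form

Define
$$\mathcal C=z^{-2}(2e^3\wedge e^4-ie^1\wedge e^2).$$
We have $\vartheta\wedge dz=z^2\mathcal C+i\Sigma\,d\Omega$ and $d\vartheta=-2a\cos\theta\,d\Omega$. Hence
$$\mathcal C=d(\vartheta/z)-i\,d\Omega .$$
So $\mathcal C$ is closed, and $\int_S\mathcal C=-4\pi i$ on every sphere.

Orient spacetime so that $\star(e^1\wedge e^2)=2e^3\wedge e^4$. For a horizontal one-form $\xi$, let ${}^*\xi=\xi_2e^1-\xi_1e^2$. Put $\mathsf a=\alpha-i\,{}^*\alpha$ and $\mathsf b=\underline\alpha+i\,{}^*\underline\alpha$. Expanding in the coframe gives
$$F+i{\star F}=\Upsilon\,\mathcal C+\mathcal R,\qquad \mathcal R=\mathsf a\wedge e^4+\mathsf b\wedge e^3 .$$
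In particular, $\operatorname{Re}(q\,\mathcal C)$ is the stationary solution with $\alpha=\underline\alpha=0$ and $\Upsilon=q$. Subtracting it leaves $A,B$ unchanged and replaces $\Upsilon$ by $u$.

The form $u\,\mathcal C+\mathcal R$ is closed and has zero integral on $S_0$. By Stokes' theorem, it has zero integral on every sphere. Thus
$$\boxed{\ du\wedge\mathcal C=-d\mathcal R,\qquad \int_Su\,\mathcal C=-\int_S\mathcal R .\ }$$
The first identity determines the gradient of $u$. The second determines a weighted mean of $u$ on each sphere.

### The identities in components

Evaluate the first identity on $(e_4,e_1,e_2)$, $(e_3,e_1,e_2)$ and $(X,e_3,e_4)$. Use Cartan's formula for $d\mathcal R$, the brackets (2.2), and $\mathcal R(e_1,e_2)=\mathcal R(e_3,e_4)=0$. With $\operatorname{curl}\xi=(\nabla_1\xi)_2-(\nabla_2\xi)_1$, the result is
$$\begin{gathered}e_4u=-iz^2\Sigma^{-1}\operatorname{curl}(\Sigma\mathsf a),\qquad e_3u=-iz^2\operatorname{curl}\mathsf b,\\ \nabla u=\tfrac12z^2\big[(\nabla_3+\underline\chi)\mathsf a-(\nabla_4+\chi+\omega)\mathsf b\big].\end{gathered}\tag{2.3}$$
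These are the classical Maxwell equations in the principal frame [FI; Ch, §69]. Their real and imaginary parts form the modified system of [BT].

On $S$ we have $e^4=-\frac12a\sin^2\theta\,d\varphi$ and $e^3=he^4$. Also $\mathcal C|_S=-ik\,d\Omega$, where $k=(r^2+a^2)/z^2$. The second identity therefore reads
$$\int_Sk\,u\,d\Omega=\frac i2\int_Ss\sqrt\Sigma\,(\mathsf a_1+h\,\mathsf b_1)\,d\Omega,\qquad\text{with}\quad \int_Sk\,d\Omega=4\pi,\quad |k|\le2 .\tag{2.4}$$
The bound on $k$ uses only $r\ge|a|$.

## 3. Proof of Theorem 1 for $J=0$

The explicit coefficients satisfy
$$\underline\chi=O(r^{-1}),\quad \nabla\log\Sigma=O(r^{-3}),\quad h=O(\mu^2),\quad \chi-h/r=O(\mu^2r^{-2}),\quad \omega=O(\mu r^{-2}).\tag{3.1}$$
To see the factors of $\mu$ in the degenerate case, let $\ell=(r_+-M)/(r-M)\in[0,1]$, with $\ell=0$ if $|a|=M$. Then
$$h=\frac{(r-M)^2(1-\ell^2)}{\Sigma},\qquad \omega=\frac{2(r-M)}{\Sigma^2}\big(a^2\cos^2\theta+Mr+r(r_+-M)\ell\big).$$

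Substitute $\alpha=r^{-2}A$ and $\underline\alpha=r^{-1}B$ in (2.3), and use $e_4r=h$. For each $P\in\{r^{-1}Y,\nabla_4,\nabla\}$ we obtain
$$Pu=O(1)\,\mathcal P_+A+O(1)\,r\nabla_4B+O(1)\,\mu\nabla B+O(1)\,\mu r^{-1}B .\tag{3.2}$$
Thus $|Pu|^2\lesssim N_0$ pointwise.

It remains to estimate $r^{-1}u$. Let $\mathring\nabla$ be the gradient on the unit sphere. Since
$$\partial_\theta=\sqrt\Sigma\,e_1,\qquad \csc\theta\,\partial_\varphi=\frac{r^2+a^2}{\sqrt\Sigma}\,e_2-\frac s2\,(e_4+he_3),$$
and $h\le\mu$, equation (3.2) gives $r^{-2}|\mathring\nabla u|^2\lesssim N_0$.

Let $u_S$ be the ordinary mean of $u$ on $S$. Because $\int_Sk\,d\Omega=4\pi$,
$$4\pi u_S=\int_Sk\,u\,d\Omega-\int_Sk\,(u-u_S)\,d\Omega .$$
Apply (2.4) to the first term and the Poincaré inequality to $u-u_S$. This gives
$$\int_Sr^{-2}|u|^2\,d\Omega\lesssim\int_S\Big(r^{-2}|\mathring\nabla u|^2+r^{-4}|A|^2+h^2r^{-2}|B|^2\Big)d\Omega\lesssim\int_SN_0\,d\Omega .\tag{3.3}$$
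This proves Theorem 1 for $J=0$, uniformly in $|a|\le M$. ∎

## 4. Higher derivatives

Let $\mathcal D=\{Y,\nabla_4,\nabla\}$. From now on, $c=O(w)$ means that $c$ and each of its iterated $\mathcal D$-derivatives is bounded by a constant times $w$, uniformly in $|a|\le M$.

The bounds (3.1), and hence (3.2), hold in this stronger sense. Indeed, the coefficients are polynomials in the horizontal metric, the horizontal area form and $\sin\theta\,e^1$. Their scalar factors are powers of $r$ times smooth functions of $(a,1/r,\cos\theta)$. By (2.1), each of $\nabla_3,\nabla_4,\nabla$ preserves this class and gains a factor $r^{-1}$. In the degenerate case we also use $\ell=O(1)$ and $\mu=O(\mu)$, which follow from
$$Y\ell=\ell/r,\qquad e_4\ell=-(r-M)(1-\ell^2)\ell/\Sigma,\qquad Y\mu=-M\mu/r^2,\qquad e_4\mu=Mh/r^2 .$$

The curvature of the horizontal connection is $d\varpi$. So (2.1) and (2.2) give, on horizontal tensors,
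$$\begin{aligned}
[\nabla_3,\nabla]&=O(r^{-1})\nabla+O(r^{-3}),\\
[\nabla_4,\nabla]&=O(r^{-3})\nabla_4+h\,O(r^{-1})\nabla+h\,O(r^{-3}),\\
[\nabla_3,\nabla_4]&=\omega\nabla_3+O(r^{-2})\nabla+O(r^{-3}).
\end{aligned}\tag{4.1}$$

**Lemma 5.** *Let $\mathcal P$ be one of $\mathcal P_+,\mathcal P_0,\mathcal P_-$. Consider a product of one $P\in\mathcal P$ and $n$ elements of $\mathcal D$, applied to a horizontal tensor $\psi$. Permuting the factors changes the result by at most $C\sum_{|I|<n}|\mathcal PD^I\psi|$.*

*Proof.* By (4.1) and (3.1), each commutator $[D,D']$ of elements of $\mathcal D$ is an $O(r^{-1})$-combination of $\mathcal P_-$. It is therefore an $O(1)$-combination of each of $\mathcal P_0$, $\mathcal P_+$ and $\mathcal D\cup\{1\}$.

Apart from $\nabla_3\in\mathcal P_+$, each $P$ has the form $w$ or $wD'$, with $Dw=O(1)w$. Here $w\lesssim r$ for $\mathcal P_-$, and $w\lesssim1$ otherwise. Hence $[D,P]$ is an $O(1)$-combination of $\mathcal P$. For $\nabla_3\in\mathcal P_+$, this follows directly from (4.1).

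Now move $P$ to the right and put the other factors in order. By the Leibniz rule and induction on $n$, the product equals $D^IP$ plus an $O(1)$-combination of operators $D^{I'}P'$ with $|I'|<n$ and $P'\in\mathcal P$. The index $I$ does not depend on the original order. Applying this to $P'D^{I'}$ and inducting once more, we can write the error in terms of the operators $P'D^{I'}$ with $|I'|<n$. ∎

*Proof of Theorem 1.* For $|I|<J$ we have $|\mathcal P_-D^IB|^2\lesssim N_J$, because $YD^I$ is again of the form $D^{I'}$. Apply $D^I$ to (3.2), with $|I|=n\le J$, and use Lemma 5:
$$|PD^Iu|^2\lesssim N_J+\sum_{|I'|<n}|\mathcal P_0D^{I'}u|^2,\qquad P\in\{r^{-1}Y,\nabla_4,\nabla\}.$$
For $P=r^{-1}$ and $n\ge1$ the same bound is immediate. By induction,
$$\sum_{|I|\le J}|\mathcal P_0D^Iu|^2\lesssim N_J+r^{-2}|u|^2 .$$
Integrate over $S$ and use (3.3). ∎

## 5. Integration in $r$

*Proof of Theorem 2.* Since $\nu\le\mu$, the $r$-integral of the left side of Theorem 1 bounds the order $J$ energy of $u$. We compare $N_J$ with the energies of $A$ and $B$ term by term.

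By (3.1), $W=\frac12\Sigma\nabla_4+O(\mu)$. The first-derivative and undifferentiated terms in §1.2 therefore give, in both cases,
$$\int_{\Sigma_\tau}N_J\,dr\,d\Omega\lesssim\text{the order }J+1\text{ energy of }(A,B).\tag{5.1}$$
This proves the first part of (b).

To save a derivative, let $J\ge1$. The terms of $N_J-N_{J-1}$ have the form $|PD\psi|^2$, where $D\in\mathcal D$ and $\psi=D^IA$ or $D^IB$ with $|I|=J-1$. Lemma 5 allows us to reorder the factors.

*Degenerate case.* Multiply Theorem 1 by $\nu^2/\mu^2$, which is constant on each sphere. With this factor, the order 1 energy of $\psi$ controls $\mathcal P_\pm\psi$, and so the reordering errors are controlled.

The energy of $A$ contains every second derivative with a sufficient weight. For $B$, we have
$$D(r\nabla_4\psi)=O(r^{-1})DW\psi+O(1)\mathcal P_-\psi .$$
This handles $P=r\nabla_4$, and also the term $\mu\nabla\nabla_4\psi$. After multiplication by $\nu/\mu$, the other terms with $P=\mu\nabla$ are $\nu\nabla^2\psi$ and $\nu\mu\nabla_3\nabla\psi$. Both occur in the energy. Finally, $\mu r^{-1}D\psi=O(1)\mathcal P_-\psi$. This proves (b).

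*Non-degenerate case.* The terms involving $A$, and those with $P=r^{-1}$, are handled in the same way. There remain $r\nabla_4D^IB$ and $\nabla D^IB$ with $|I|=J$.

If $D^I$ contains $\nabla_4$ or $\nabla$, move that factor to the left. The term is then controlled by $r^2\nabla_4^2\psi$, $r^2\nabla\nabla_4\psi$ or $\nabla^2\psi$. If $D^I=\nabla_3^J$, we need
$$\|\nabla\nabla_3^JB,\ r\nabla_4\nabla_3^JB\|^2\lesssim\overline{\mathbb E}{}^J[A,B].\tag{5.2}$$

According to [BT, §4.1], the degenerate and non-degenerate energies differ only at the horizon. On that reading, $\overline{\mathbb E}{}^1[B]$ controls $\nabla\nabla_3B$ and $r\nabla_3\nabla_4B$, and (5.2) is immediate. Their displayed formula, copied in §1.2, gives these two terms smaller weights at infinity. The appendix proves (5.2) for the displayed weights too. So (a) holds on either reading. ∎

*Proof of Corollaries 3 and 4.* On $S_0$ we have $h=0$, so (2.4) gives
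$$q=\frac1{4\pi}\int_{S_0}\Big(k\Upsilon-\frac i2\,s\sqrt\Sigma\;\mathsf a_1\Big)d\Omega .$$
Even the degenerate energy $\mathbb E^1[A]$ controls the full $H^1$ norm of $A$ near $S_0$. The trace inequality yields
$$|q|^2\lesssim\|\Upsilon\|_{L^2(S_0)}^2+\mathbb E^1[A](0).$$
The energy of the constant $q$ is $4\pi|q|^2/r_+$. Write $\Upsilon=u+q$ and apply Theorem 2 on $\Sigma_\tau$. Part (a) and Theorem T give Corollary 3.

Part (b) gives Corollary 4. For its last two statements, note that $\Delta/(r-M)^2$ equals $1$ when $|a|=M$, and is bounded below on $r\ge r_++\epsilon$ uniformly in $a$. ∎

## Appendix. The estimate (5.2) with the displayed weights

Take $\mu=1$ and $|a|\le a_0<M$. Let $K=\overline{\mathbb E}{}^J[A,B](\tau)$, which we may assume finite. Only the region $r\ge4M$ is at issue. The argument is an integration by parts of the kind used for Korn's inequality.

**Coordinates.** In this region, $\Sigma_\tau$ is given in Boyer–Lindquist time by $t=\tau+r+2M\log r-3M^2/r$. Use coordinates $(\tau,x,\theta,\varphi-2ax)$, where $dx=dr/\Delta$. Then
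$$\Sigma e_4=\partial_x+(M^2+O(r^{-1}))T,\qquad T=\tfrac12(e_4+he_3)-s\Sigma^{-1/2}e_2 .\tag{A.1}$$
Call $X$ *negligible*, and write $X\equiv0$, if $\int|X|^2dx\,d\Omega\lesssim K$ over this region of $\Sigma_\tau$. Note that $dx\sim r^{-2}dr$.

Put $U=\nabla_3^Ju$ and $\beta=\nabla_3^J(r\mathsf b)$. We must show that $r\nabla\beta$ and $r^2\nabla_4\beta$ are negligible.

**Negligible terms.** The termwise comparison in §5 falls short by at most one power of $r$. So $\int(N_{J-1}+r^{-2}N_J)\,dr\,d\Omega\lesssim K$. By Theorem 1, §5 and the definition of $K$, the following are negligible:

* $r\mathcal P_+D^IA$ for $|I|\le J$;
* $r\mathcal P_-D^IB$ and $r\mathcal P_0D^Iu$ for $|I|<J$, and in particular $\beta$ and $U$;
* $\mathcal P_0U$, $\nabla_3\beta$, $r\nabla_4\beta$ and $\nabla\beta$.

Apply $\nabla_3^J$ to (2.3). The first equation has the form $e_4u=O(1)\nabla A+O(r^{-3})A$. Each derivative falling on a coefficient gains $r^{-1}$, so (4.1) gives
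$$|e_4U|\lesssim|\nabla\nabla_3^JA|+r^{-1}\sum_{j\le J}|\mathcal P_+\nabla_3^jA|+r^{-2}\sum_{|I|\le J}|D^Iu| .$$
The energy $K$ contains $\|r\nabla\nabla_3^JA\|^2$, so $r^2e_4U\equiv0$. For the other two equations, use Lemma 5 and $z/r=1+O(r^{-1})$. Altogether,
$$\Sigma e_4U\equiv0,\qquad e_3U\equiv-i\sqrt\Sigma\operatorname{curl}\beta,\qquad \sqrt\Sigma\,\nabla U\equiv-\tfrac12\Sigma\nabla_4\beta .\tag{A.2}$$

**Reduction to the round sphere.** Write $\beta=y\,(e^1-ie^2)$, so that $y$ has spin weight one. On functions of spin weight $n$, let
$$\eth=\partial_\theta+i\csc\theta\,\partial_\varphi-n\cot\theta,\qquad \bar\eth=\partial_\theta-i\csc\theta\,\partial_\varphi+n\cot\theta .$$
On each sphere, integration by parts gives $\|\bar\eth y\|^2=\|\eth y\|^2+2\|y\|^2$, and $\|\eth V\|=\|\bar\eth V\|$ for scalars $V$. In particular, $\|\partial_\theta y\|\le\|\bar\eth y\|$.

By (A.1) and (2.1), $Ty\equiv0$ and $e_3U\equiv2TU$. Hence (A.2) becomes
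$$\partial_xU\equiv-M^2TU,\qquad 2TU\equiv-\bar\eth y,\qquad \bar\eth U\equiv isTU,\qquad \eth U+isTU\equiv-\partial_xy .$$
Define the smooth scalar $V=U+\frac i2sy$. The second and third relations give $\bar\eth V\equiv0$, and hence $\eth V\equiv0$. The fourth and first then give
$$\partial_xy\equiv is\,\partial_\theta y,\qquad 2\partial_xV\equiv M^2\,\bar\eth y-s^2\partial_\theta y .\tag{A.3}$$

**The estimate.** Work in $L^2(dx\,d\Omega)$ on $4M\le r\le R$, with $R\ge5M$, so that all norms are finite. Let $L=\|\bar\eth y\|+\sqrt K$. We have shown that
$$\|V\|+\|\mathring\nabla V\|\lesssim\sqrt K,\qquad \|\partial_xV\|+\|y\|_{H^1}\lesssim L .$$
Integration by parts gives
$$\langle\partial_xV,\bar\eth y\rangle=\langle\eth V,\partial_xy\rangle+\Big[\langle V,\bar\eth y\rangle_{L^2(S)}\Big]_{r=4M}^{r=R}.$$

Each boundary term is at most $C\|V\|_{H^{1/2}(S)}\|y\|_{H^{1/2}(S)}$. Applying the one-dimensional trace inequality to each spherical harmonic gives
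$$\|f\|^2_{H^{1/2}(S)}\lesssim(\|f\|+\|\mathring\nabla f\|)(\|f\|+\|\partial_xf\|),$$
uniformly in $R$. Therefore $|\langle\partial_xV,\bar\eth y\rangle|\lesssim K^{1/4}L^{3/2}$.

On the other hand, (A.3) gives
$$2\operatorname{Re}\langle\partial_xV,\bar\eth y\rangle\ge(M^2-a_0^2)\|\bar\eth y\|^2-C\sqrt K\,L .$$
Thus $L^2\lesssim K^{1/4}L^{3/2}$, that is, $L^2\lesssim K$. Letting $R\to\infty$ shows that $\bar\eth y$, $\eth y$ and $\partial_xy$ are negligible. Hence so are $r\nabla\beta$ and $r^2\nabla_4\beta$, which is (5.2). ∎
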